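# An automaton group with PSPACE-complete word problem, from one commutator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wächter and Weiß proved that some automaton group over the binary alphabet has a PSPACE-complete word problem and an EXPSPACE-complete compressed word problem. We give a short, self-contained proof. If $N$ is a power of two, then $(1+x)^N=1+x^N$ over $\mathbb F_2$, so $N$ states of the lamplighter automaton act as a delay line of length $N$. Two finite automata then suffice to check a whole Turing machine computation, and one commutator combines their answers. The resulting word has length linear in the space used by the machine. Over a larger alphabet, the group can be taken solvable.

## 1. Introduction

We reprove the following two theorems of Wächter and Weiß [11]. Completeness always refers to many-one logspace reductions.

**Theorem 1.** *There is an automaton group over the alphabet $\{0,1\}$ whose word problem is PSPACE-complete.*

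**Theorem 2.** *The group can be chosen so that, in addition, its compressed word problem is EXPSPACE-complete.*

### Previous work

Steinberg [10] observed that the word problem of every automaton group is in nondeterministic linear space, and conjectured that it can be PSPACE-complete. D'Angeli, Rodaro and Wächter [4] proved this for automaton semigroups, and for automaton groups when the action is tested only on a regular language supplied with the input. Wächter and Weiß proved the conjecture, and obtained the binary alphabet in the journal version of [11]. Theirs is the simplest previous proof that I know of. Later work on finitary automata [7] uses similar techniques.

For a machine that uses space $s$, the proof in [11] has four parts.

1. Binary counters are placed between the tape symbols, so that positions can be marked reversibly. This yields $2s+3$ tests of a purported computation.
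2. The automaton is recoded over two letters by a special prefix code.
3. The tests are combined by a balanced tree of commutators, following Barrington [1]. This requires an auxiliary binary automaton group with nontrivial commutators of every depth, such as the free group generated by Aleshin's automaton.
4. For Theorem 2, the tree is compressed by means of twisted commutators.

### What is new

The proof below needs none of these four parts. The reduction outputs the word

$$W=(v\,g^{-1}u\,g)^2,$$

where $u$ and $v$ are two fixed involutions and $g$ is a product of lamplighter states. The states are defined directly on binary words, by three one-line formulas. We use no results about automaton groups, only textbook complexity theory [9]. The hardness proof for Theorem 1 is Section 3.

The simplification comes from the delay line. A finite automaton can check a condition at all positions of a word, but it cannot compare positions that are a whole configuration apart. In [11] this is overcome with a separate test for each tape position, and the group must compute the conjunction of all the tests. A delay line aligns all positions at once, so only a conjunction of two tests remains.

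The proof also gives more (Section 5). The word $W$ has length $O(s)$, compared with order $s^3$ in [11]. Over a larger alphabet the group is solvable, which part 3 above rules out.

### Credit for the ingredients

The lamplighter automaton and its description by power series come from [5, 6, 8]. Checking a computation by a local rule is standard. Bartholdi and Mitrofanov [2] used one commutator with a test element to turn a question about the action into an instance of the word problem, for functionally recursive groups. Multiplying two values by a commutator of register operations is the device of Ben-Or and Cleve [3].

## 2. Definitions and the upper bound

An *invertible automaton* over a finite alphabet $\Sigma$ consists of a finite set $Q$ of states, a map $\delta:Q\times\Sigma\to Q$, and a permutation $\pi_q$ of $\Sigma$ for each $q\in Q$. On reading the letter $\sigma$ in state $q$, it outputs $\pi_q(\sigma)$ and moves to $\delta(q,\sigma)$. Each state thus defines a bijection of the set of infinite words. The inverse bijection is computed by exchanging input and output.

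The *automaton group* is the group generated by these bijections. Using finite words instead gives the same group. Products act from right to left. The *word problem* asks whether a given word in the states and their inverses acts as the identity.

Over $\{0,1\}$, each $\pi_q$ either copies or flips the current bit. The definition therefore gives the following criterion.

> **(∗)** A map on infinite binary words is a state of an invertible automaton if a finite automaton can decide, from the strictly earlier input bits, whether the current bit is to be flipped.

Finitely many such maps are states of a single automaton, namely the disjoint union of their automata.

**The upper bound** [10]. Given a word of length $m$ in the states and their inverses, guess an input one letter at a time. Pass each letter through the $m$ states from right to left, updating them. Accept as soon as the letter that comes out differs from the letter that went in. This detects nontriviality in nondeterministic space $O(m)$. By Savitch's theorem, the word problem is in PSPACE.

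## 3. Proof of Theorem 1

Let $M$ be a deterministic one-tape Turing machine that accepts or rejects every input. Its cells are indexed by $\mathbb Z$. An input of length $n$ occupies cells $1,\dots,n$. The head starts in cell $1$ and stays within cells $1,\dots,s(n)$, where $s(n)>n$.

Fix an input of length $n$ and a power of two $N>s(n)$.

### Step 1. The computation as an equation

Describe a configuration by one symbol per cell: the tape letter, paired with the machine state if the head is there. Identify these symbols with distinct vectors of $V=\mathbb F_2^k$, the blank being $0$. Let $R\subseteq V$ be the set of symbols that contain the rejecting state.

Let $C_j:\mathbb Z\to V$ be the configuration after $j$ steps, where a halting configuration repeats forever. Each $C_j$ vanishes outside $\{1,\dots,N-1\}$. The next symbol in a cell depends only on that cell and its two neighbours. So there is a map $\tau:V^3\to V$, depending only on $M$, such that

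$$C_{j+1}(i)=\tau\bigl(C_j(i-1),C_j(i),C_j(i+1)\bigr),\qquad \tau(0,0,0)=0 .$$

We identify a sequence $f_0,f_1,\dots$ in $V$ with the power series $f=\sum_t f_tx^t\in V[[x]]$, and put $f_t=0$ for $t<0$. We write $f\equiv_t f'$ if $f$ and $f'$ agree in the coefficients $0,\dots,t$. Define $F:V[[x]]\to V[[x]]$ by

$$F(f)_t=\tau(f_{t-2},f_{t-1},f_t).$$

Let $w=\sum_i C_0(i)x^i$ be the initial configuration. It is a polynomial of degree at most $n+1<N$. Let $T$ be the concatenation of the rows $C_j(0),\dots,C_j(N)$ for $j=0,1,2,\dots$. That is,

$$T_{j(N+1)+i}=C_j(i)\qquad(j\ge0,\ 0\le i\le N).\tag{1}$$

Then $M$ rejects if and only if $T_t\in R$ for some $t$.

**Lemma 3.** *For all $f\in V[[x]]$ and $t\geq 0$,*

$$f\equiv_t w+x^NF(f)\iff f\equiv_t T .$$

*Proof.* We first show that $T=w+x^NF(T)$, by comparing coefficients of $x^r$.

For $r\le N$ we have $T_r=w_r$. The coefficient of $x^NF(T)$ is $0$, because $F(T)_0=\tau(0,0,0)=0$.

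For $r>N$ we have $w_r=0$. Write $r=(j+1)(N+1)+i$ with $j\ge 0$ and $0\le i\le N$, so that $r-N=j(N+1)+i+1$. Formula (1) also holds for $i=-1$ and $i=N+1$, where both sides are $0$. Hence

$$F(T)_{r-N}=\tau\bigl(C_j(i-1),C_j(i),C_j(i+1)\bigr)=C_{j+1}(i)=T_r .$$

Finally, coefficient $r$ of $w+x^NF(f)$ depends only on $f_0,\dots,f_{r-1}$. So the congruence $f\equiv_t w+x^NF(f)$ is a recursion with exactly one solution $(f_0,\dots,f_t)$, and this must be $(T_0,\dots,T_t)$. ∎

### Step 2. The automaton

Cut an infinite binary word into blocks of $2k+2$ bits. Read block number $t\geq 0$ as

$$(f_t,h_t,y_t,z_t)\in V\times V\times\mathbb F_2\times\mathbb F_2,$$

in this order. Infinite binary words then correspond bijectively to quadruples $(f,h,y,z)$ of sequences, which we call *tracks*.

Write $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise. Each of the following maps changes only the track shown, and the last two formulas apply to all $t$.

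$$
\begin{aligned}
a_c&:\quad h\mapsto(1+x)h+c\qquad(c\in V),\\
u&:\quad y_t\mapsto y_t+[\,h\equiv_t f+F(f)\,],\\
v&:\quad z_t\mapsto z_t+y_t\cdot[\,h\equiv_t F(f)\text{ and }f_t\in R\,].
\end{aligned}
$$

All these maps satisfy (∗). The map $a_c$ adds $c$ to $h_0$, and adds $h_{t-1}$ to $h_t$ for $t\ge1$. So it suffices to remember the previous $h$-entry (initially $c$) and the part of the current block read so far.

The maps $u$ and $v$ also use only earlier bits, because of the order $f_t,h_t,y_t,z_t$. For each of them it suffices to remember the two previous blocks (initially zero), the part of the current block read so far, and whether its congruence has already failed.

Hence $u$, $v$ and all the $a_c$ are states of one invertible automaton over $\{0,1\}$. This automaton depends only on $M$. Let $G_M$ be its group.

### Step 3. The word

Substitute $1+x$ for $x$ in the polynomial $w$, and write the result as $\sum_{j<N}c_jx^j$. Substituting again recovers $w$, since $1+(1+x)=x$. Thus

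$$c_j=\sum_i\binom ij w_i\qquad\text{and}\qquad\sum_{j<N}c_j(1+x)^j=w .\tag{2}$$

Define

$$g=a_{c_0}a_{c_1}\cdots a_{c_{N-1}},\qquad W=(v\,g^{-1}u\,g)^2 .$$

**Proposition 4.** *We have $W=1$ in $G_M$ if and only if $M$ accepts the input.*

*Proof.* The element $g$ changes only the track $h$. Since $N$ is a power of two, $(1+x)^N=1+x^N$. By Horner's rule and (2), $g$ sends $h$ to

$$(1+x)^Nh+\sum_{j<N}c_j(1+x)^j\;=\;h+x^Nh+w .$$

Take any quadruple $(f,h,y,z)$ and put

$$A_t=[\,h+x^Nh+w\equiv_t f+F(f)\,],\qquad B_t=[\,h\equiv_tF(f)\text{ and }f_t\in R\,].$$

Both $g^{-1}ug$ and $v$ leave $f$ and $h$ unchanged. The first adds $A_t$ to $y_t$, and the second adds $B_ty_t$ to $z_t$. Applying $v\,g^{-1}ug$ twice therefore gives

$$(y_t,z_t)\;\mapsto\;\bigl(y_t+A_t,\ z_t+B_t(y_t+A_t)\bigr)\;\mapsto\;\bigl(y_t,\ z_t+A_tB_t\bigr).$$

So $W\ne1$ if and only if $A_t=B_t=1$ for some $f$, $h$ and $t$. Substituting $h\equiv_tF(f)$ into $A_t$ shows that $A_t=B_t=1$ is equivalent to

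$$h\equiv_tF(f),\qquad f\equiv_t w+x^NF(f),\qquad f_t\in R .$$

By Lemma 3, these conditions imply $T_t\in R$. Conversely, if $T_t\in R$, they hold for $f=T$ and $h=F(T)$. Hence $W\neq1$ if and only if $M$ rejects. ∎

Now let $M$ decide a PSPACE-complete language, with $s$ a polynomial, and let $N$ be the least power of two above $s(n)$. The word $W$ has length $4N+4\le 8s(n)+4$.

It is computable in logarithmic space from (2). Indeed, $\binom ij$ is odd exactly when every binary digit of $j$ is at most the corresponding digit of $i$. (This is Lucas's rule. It follows by writing $(1+x)^i$ as a product of distinct factors $1+x^{2^r}$.) So a constant number of counters of $O(\log N)$ bits suffice to print $W$.

By Proposition 4, the word problem of $G_M$ is PSPACE-hard. By Section 2, it is in PSPACE. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

In the *compressed word problem*, the input word is given by a straight-line program, that is, an acyclic context-free grammar with one rule per variable. A program of size $m$ produces a word of length $2^{O(m)}$. By Section 2, the problem is in EXPSPACE for every automaton group.

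Let $M'$ decide an EXPSPACE-complete language. Apply Steps 1–3 to $M'$ with $N=2^{p(n)}$, for a sufficiently large polynomial $p$. Since $\deg w\le n+1$, we have $c_j=0$ for $j>n+1$. Hence, in $G_{M'}$,

$$g=a_{c_0}\cdots a_{c_{n+1}}\;a_0^{-(n+2)}\;a_0^{N}.$$

The rules $X_0\to a_0$ and $X_{r+1}\to X_rX_r$, for $0\le r<p(n)$, produce $a_0^N$. The word $a_0^{-N}$ is produced in the same way. So a straight-line program for a word equal to $W$ in $G_{M'}$ can be printed in logarithmic space. By Proposition 4, the compressed word problem of $G_{M'}$ is EXPSPACE-hard.

Take the disjoint union of the automata for $M$ and $M'$. It is an invertible automaton over $\{0,1\}$, and both reductions remain valid for it. This proves Theorem 2. ∎

## 5. Two by-products

**Corollary 5.** *There is an automaton group over $\{0,1\}$ whose word problem cannot be decided in deterministic space $o(m)$ on words of length $m$.*

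*Proof.* By the space hierarchy theorem [9], some language is decidable in space $O(n)$ but not in space $o(n)$. Let $M$ decide it with $s$ linear, so that $W$ has length $\Theta(n)$. Suppose that the word problem of $G_M$ were decidable in space $o(m)$. Run this algorithm on $W$, recomputing each letter of $W$ when it is needed. This decides the language in space $o(n)+O(\log n)=o(n)$, a contradiction. ∎

**Corollary 6.** *Over a suitable finite alphabet, there is a solvable automaton group, of derived length at most $4$, whose word problem is PSPACE-complete.*

*Proof.* In the construction for Theorem 1, regard each block as a single letter. Then $a_c$, $u$ and $v$ are states of an invertible automaton over $V\times V\times\mathbb F_2\times\mathbb F_2$. After one letter, $a_c$ becomes $a_{h_0}$, while $u$ and $v$ only update their memory. The reduction is unchanged.

Every state of this automaton fixes $f$ and has the form

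$$h\mapsto(1+x)^eh+b,\qquad y_t\mapsto y_t+\alpha_t(f,h),\qquad z_t\mapsto z_t+\beta_t(f,h)\,y_t+\gamma_t(f,h).$$

Here $e\in\mathbb Z$, $b\in V[[x]]$, and $\alpha_t,\beta_t,\gamma_t$ are functions with values in $\mathbb F_2$. The set of all maps of this form is a group.

Its action on $h$ is a homomorphism to a metabelian group of affine maps. The kernel is a direct product, indexed by the triples $(f,h,t)$, of copies of the group of the eight maps $(y,z)\mapsto(y+\alpha,\,z+\beta y+\gamma)$. Groups of order eight are metabelian, so the kernel is metabelian too. The derived length is therefore at most $4$. ∎

Solvability is not claimed for the binary group $G_M$, whose generators also include the states reached in the middle of a block.
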